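\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tao}{Theorem (Tao)}

\title{A short proof of Tao's theorem on expanding polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao proved that a polynomial $P(x,y)$ of bounded degree over a finite field
$\F_q$ of large characteristic either has the form $Q(F(x)+G(y))$ or
$Q(F(x)G(y))$, or satisfies $|P(A,B)|\gg q$ whenever $|A||B|\ge Cq^{2-1/8}$.
We give a short proof whose only geometric inputs are B\'ezout's theorem and
the Lang--Weil estimate. It uses no regularity lemma, model theory or complex
analysis. It also improves $1/8$ to $1/6$, and it works as soon as the
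characteristic exceeds the square of the degree.
\end{abstract}

\maketitle

\section{Introduction}

Call $P\in\F_q[x,y]$ \emph{special} if
\[
P=Q\bigl(F(x)+G(y)\bigr)\qquad\text{or}\qquad P=Q\bigl(F(x)G(y)\bigr)
\]
for some one-variable polynomials $Q,F,G$ over $\F_q$. Write
$P(A,B)=\{P(a,b):a\in A,\ b\in B\}$. The main theorem of \cite{Tao}
(Theorem~1 there) is the following.

\begin{tao}
For every $d$ there is a constant $C$ with the following property. If $\F_q$
has characteristic at least $C$, and $P\in\F_q[x,y]$ has degree at most $d$
and is not special, then $|P(A,B)|\ge q/C$ for all $A,B\subseteq\F_q$ with
$|A||B|\ge Cq^{2-1/8}$.
\end{tao}

We prove a stronger statement.

\begin{theorem}\label{main}
For every $d\ge2$ there is a constant $C$ with the following property. If
$\F_q$ has characteristic $p>d^2$, and $P\in\F_q[x,y]$ has degree at most $d$
and is not special, then
\[
|P(A,B)|\ \ge\ \frac1C\,\min\Bigl\{q,\ \frac{|A||B|}{q^{5/6}}\Bigr\}
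\]
for all $A,B\subseteq\F_q$ with $|A||B|\ge Cq$. In particular,
$|P(A,B)|\ge q/C$ whenever $|A||B|\ge Cq^{2-1/6}$.
\end{theorem}

\subsection*{Previous work}
Tao's proof rests on his algebraic regularity lemma, which he proved using
\'etale fundamental groups. Pillay and Starchenko \cite{PS}, and independently
Hrushovski (see \cite{PS}), gave a shorter proof of that lemma by stability
theory. Tao \cite{TaoBlog} then gave a spectral proof. Extensions appear in
\cite{DT,CL}. (A seminar abstract \cite{Penn} announces simplifications of some
of Tao's arguments by commutative algebra, but I know of no written account.)
With these improvements, the simplest complete proof of Tao's theorem known to
me has four stages.
\begin{enumerate}
\item Start from the Chatzidakis--van den Dries--Macintyre theorem on
definable sets \cite{CDM}, which combines the Lang--Weil estimate with the
model theory of finite fields.
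\item Deduce the regularity lemma and iterate it to four variables.
\item Apply it, after Cauchy--Schwarz, to the map
$(a,a',b,b')\mapsto(P(a,b),P(a,b'),P(a',b),P(a',b'))$.
\item Classify the $P$ for which this map is not dominant. In \cite{Tao} this
is done over $\mathbb C$ by monodromy and entire functions, followed by a
descent to the ground field and a transfer to large characteristic.
\end{enumerate}

I know of no earlier improvement of the exponent $1/8$ for general $P$ and
general $q$. Lewko's recent Szemer\'edi--Trotter theorem \cite{Lewko}, extended
to algebraic graphs by Le Quang-Ham \cite{Le}, gives incidence bounds of the
form $O((mn)^{2/3}+m+n+mn/p)$. These are sharper tools over prime fields.
However, their last term involves $p$ rather than $q$, so they do not give
$|P(A,B)|\gg q$ when $q$ is a higher power of $p$.

\subsection*{What is new}
We bound the number of solutions of $P(a,b)=P(a',b')$ by viewing them as the
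edges of a graph. Apart from the stronger statement, there are two new
arguments.

The first (Section~\ref{mix}) removes the need for definable sets and
regularity. By Lang--Weil, the normalized walk counts of the graph are nearly
integers. We show that some integer polynomial with nonzero linear term
therefore nearly annihilates the normalized adjacency matrix, and this bounds
the number of edges between any two sets. We construct no partition, and we
never have to decide whether a variety is irreducible.

The second (Section~\ref{test}) replaces stage (4) by the linear algebra of one
differential operator. The operator is either nilpotent, which gives the
additive form, or diagonalizable, which gives the multiplicative form. This
works directly over $\F_q$, so no descent or transfer is needed.

The regularity lemma is bypassed, not reproved, and we do not treat the further
results of \cite{Tao} on weak and almost strong expansion.

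Several ingredients are borrowed. Counting solutions of $P(a,b)=P(a',b')$ as
incidences is standard in the Elekes--R\'onyai problem \cite{RSS}. The function
$J$ below is the classical derivative test from web geometry; see
\cite{ER,RZ}. Spectral incidence bounds appear in work of Vinh \cite{Vinh}.
Arala and Chow \cite{AC} obtained the error term $q^{5/6}$ for a particular
family of curves by cubing the adjacency matrix and proving an irreducibility
statement. Using the discreteness of point counts to turn a small error into a
power saving is the idea behind \cite{TaoBlog}. Lemma~\ref{pigeon} is in the
spirit of Fekete's theorem on small integer polynomials \cite{Fekete}.

\subsection*{The two quoted results}
\begin{itemize}
\item[(B)] \emph{B\'ezout's theorem.} Two polynomials in two variables, of
degrees at most $D_1$ and $D_2$, have at most $D_1D_2$ common zeros at which
their Jacobian determinant is nonzero.
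\item[(LW)] \emph{The Lang--Weil estimate} \cite{LW}. Let $Z$ be an affine
algebraic set of dimension at most $r$, defined over $\F_q$ by at most $D$
equations of degree at most $D$ in at most $D$ variables. Then
\[
|Z(\F_q)|=c\,q^r+O_D(q^{r-1/2}),
\]
where $c$ is the number of $r$-dimensional geometrically irreducible components
of $Z$ that are defined over $\F_q$.
\end{itemize}
This standard form of (LW) follows by summing the geometrically irreducible
case over components. Components of smaller dimension, and intersections of
distinct components, contain $O_D(q^{r-1})$ rational points. A component not
defined over $\F_q$ has all its rational points in its intersection with its
Frobenius conjugate.

Throughout, $d\ge2$, $p>d^2$, and $P$ has degree at most $d$. Implied constants
depend only on $d$ and on any parameter shown as a subscript. The subscripts
$x$ and $y$ denote partial derivatives.

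\section{The derivative test}\label{test}

If $P_x=0$ or $P_y=0$, then $P$ depends on only one variable and is special. So
assume $P_xP_y\ne0$, and define the rational functions
\[
\rho=\frac{P_{xy}}{P_xP_y},\qquad J=\rho_xP_y-\rho_yP_x .
\]

\begin{lemma}\label{special}
If $J=0$, then $P$ is special.
\end{lemma}

\begin{proof}
Write $k=\F_q$. We use two elementary facts about a nonzero $h\in k(x,y)$.

(i) \emph{Suppose $h$ is a quotient of polynomials of degree at most $d^2$ in
each variable. If $h_x=0$ then $h\in k(y)$, and if $h_y=0$ then $h\in k(x)$.}
Indeed, write $h$ in lowest terms over $k(y)[x]$. If $h_x=0$, the numerator and
the denominator each divide their own $x$-derivative. These derivatives
therefore vanish, and the degrees are less than $p$, so neither involves $x$.
The other case is symmetric.

(ii) \emph{Suppose $h$ is a quotient of polynomials of degree at most $d$ in
each variable, and $h_x/h\in k(x)$. Then $h=F(x)G(y)$ with $F,G$ rational
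functions, which are polynomials if $h$ is.}
Indeed, expand $h=F(x)y^n+\cdots$ in decreasing powers of $y$. Comparing
coefficients of $y^n$ gives $h_x/h=F'/F$. Thus $(h/F)_x=0$, and (i) applies to
$h/F$ because $2d\le d^2$. If $h$ is a polynomial, then so is $F$, and
$h/F\in k(y)\cap k(x)[y]=k[y]$.

\smallskip
Put $r=P_x/P_y$. Then
\[
J=(\rho P_y)_x-(\rho P_x)_y
 =\Bigl(\frac{P_{xx}}{P_x}-\frac{P_{xy}}{P_y}\Bigr)_y
 =\Bigl(\frac{r_x}{r}\Bigr)_y .
\]
Since $J=0$, facts (i) and (ii) give $r=f(x)/g(y)$ for some nonzero rational
functions $f,g$. Scale both by a constant so that $g=y^e+\cdots$ in decreasing
powers of $y$, where $e\in\Z$.

Let $V$ be the space of $R\in k[x,y]$ of degree at most $d$ in each variable
such that $R_x/f=R_y/g$. It contains $P$. For $R\in V$ put
\[
\theta R=\frac{R_x}{f(x)}=\frac{R_y}{g(y)} .
\]
These two expressions show that $\theta R\in k(x)[y]\cap k(y)[x]=k[x,y]$, and
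that $\theta$ raises neither $\deg_y$ nor $\deg_x$. Moreover
$(\theta R)_x/f=R_{xy}/(fg)=(\theta R)_y/g$. So $\theta$ maps $V$ to itself.
Its kernel is $k$. If $R$ has leading term $c(x)y^n$ in $y$, with $n\ge1$, then
$\theta R$ has leading term $n\,c(x)y^{n-1-e}$. Taking $R=P$ shows that
$e\ge-1$.

\smallskip
\emph{Case $e\ge0$.} Here $\theta$ lowers $\deg_y$, so it is nilpotent. The
last nonzero term of $P,\theta P,\theta^2P,\dots$ is a constant. Rescaling the
term before it gives $W\in V$ with $\theta W=1$. Thus $W_x=f(x)$ and
$W_y=g(y)$. Hence $W_{xy}=0$, and $W=F(x)+G(y)$ with $F,G$ polynomials.

We show by induction on $\deg_yR$ that every $R\in V$ is a polynomial in $W$.
By induction (or because $\theta R=0$), we have $\theta R=Q_1(W)$, and
$\deg Q_1<d$ since $\deg_y\theta R<d$. Choose $Q$ of degree at most $d$ with
$Q'=Q_1$. Both partial derivatives of $R-Q(W)$ vanish, so it is constant by
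(i). This completes the induction, and taking $R=P$ shows that $P$ is special.

\smallskip
\emph{Case $e=-1$.} Here $\deg_yR\le n$ implies $\deg_y(\theta R-nR)<n$, so
$\prod_{n=0}^d(\theta-n)$ annihilates $V$. Since $0,\dots,d$ are distinct in
$k$, we can write
\[
P=R_0+\dots+R_d,\qquad R_n\in V,\quad \theta R_n=nR_n .
\]
As $P$ is not constant, there is a least $m\in\{1,\dots,d\}$ such that
$\theta W=mW$ for some nonzero $W\in V$. Since $W_x/W=mf(x)$, fact (ii) gives
$W=F(x)G(y)$ with $F,G$ polynomials.

Suppose $R_n\neq0$, and write $n=sm+t$ with $0\le t<m$. Both partial
derivatives of $R_n^m/W^n$ vanish, so it is constant by (i). By unique
factorization, $W^s$ divides $R_n$. The quotient lies in $V$ and is an
eigenvector of $\theta$ with eigenvalue $t$. The minimality of $m$ forces
$t=0$, so the quotient is constant. Hence $P$ is a polynomial in $W$, and is
special.
\end{proof}

\section{A graph with few walks}\label{graph}

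From now on $P$ is not special, so $J\ne0$. Since $(P_xP_y)^2J$ is a
polynomial, $\Delta=(P_xP_y)^3J$ is a nonzero polynomial of degree $O(1)$ that
is divisible by $P_xP_y$. Call $u\in\F_q^2$ \emph{good} if $\Delta(u)\ne0$. At
a good point, $\rho$ and $J$ are defined, and $P_x,P_y,J$ are nonzero. All but
$O(q)$ points are good.

Let $\Gamma$ be the following bipartite graph on two copies of $\F_q^2$. Join
the left vertex $(a,a')$ to the right vertex $(b,b')$ if $(a,b)$ and $(a',b')$
are good and
\[
P(a,b)=P(a',b'),\qquad \rho(a,b)\ne\rho(a',b').
\]

\begin{lemma}\label{walks}
Every vertex of $\Gamma$ has degree at most $dq$. Any two vertices are joined
by at most $2d^3q$ walks of length $3$.
\end{lemma}

\begin{proof}
Fix a left vertex $(a,a')$ and a value of $b$. For a neighbour $(b,b')$, the
coordinate $b'$ is a simple root of $P(a',y)-P(a,b)$, so there are at most $d$
choices for it. The same argument applies to right vertices.

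Define the \emph{slope} of the edge joining $(a,a')$ to $(b,b')$ to be
$P_y(a,b)/P_y(a',b')$. Fix a left vertex $(a,a')$ and a right vertex $w$, and
consider the walks
\[
(a,a'),\quad (b,b'),\quad (c,c'),\quad w .
\]
Let $s$ and $s'$ be the slopes of the first two edges.

\emph{Walks with $s\ne s'$.} Choose $(c,c')$ among the at most $dq$ neighbours
of $w$. Then $(b,b')$ solves
\[
P(a,b)-P(a',b')=0,\qquad P(c,b)-P(c',b')=0 .
\]
The gradients with respect to $(b,b')$ are nonzero multiples of $(s,-1)$ and
$(s',-1)$, so they are independent. By (B), there are at most $d^2$ choices of
$(b,b')$.

\emph{Walks with $s=s'$.} Choose $(b,b')$ among the at most $dq$ neighbours of
$(a,a')$. This fixes $s$. Writing $u=(c,b)$ and $u'=(c',b')$, we see that
$(c,c')$ solves
\[
P(u)-P(u')=0,\qquad P_y(u)-sP_y(u')=0 .
\]
At such a solution, the Jacobian determinant with respect to $(c,c')$ is
\[
P_x(u')P_{xy}(u)-sP_x(u)P_{xy}(u')
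=P_x(u)P_x(u')P_y(u)\bigl(\rho(u)-\rho(u')\bigr).
\]
This is nonzero because $(c,c')$ and $(b,b')$ are adjacent. By (B), there are
at most $d^2$ choices of $(c,c')$.
\end{proof}

Let $M$ be the adjacency matrix of $\Gamma$, a symmetric matrix of order
$2q^2$. Put
\[
T=M/q,\qquad L=2d^3 .
\]

\begin{lemma}\label{integer}
For every $j\ge3$, each entry of $q^2T^j$ lies in $[0,L^{j-2}]$ and is within
$O_j(q^{-1/2})$ of an integer.
\end{lemma}

\begin{proof}
The $(v,w)$ entry of $q^2T^j$ is $q^{-(j-2)}$ times the number of walks of
length $j$ from $v$ to $w$. By Lemma~\ref{walks}, this number is at most
$(dq)^{j-3}Lq\le(Lq)^{j-2}$.

After clearing denominators, adjacency in $\Gamma$ is given by one polynomial
equation and one polynomial inequation $h\ne0$, both of degree $O(1)$. For each
edge of the walk, replace the inequation by $zh=1$ with a new variable $z$. The
walks then correspond bijectively to the $\F_q$-points of an affine algebraic
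set $Z$ as in (LW), with $D=O_j(1)$.

The proof of Lemma~\ref{walks} applies over every finite extension of $\F_q$,
so $|Z(\F_{q^n})|\le(Lq^n)^{j-2}$ for all $n$. Applying (LW) over large
extensions over which all components of $Z$ are defined gives $\dim Z\le j-2$.
Now apply (LW) over $\F_q$ with $r=j-2$.
\end{proof}

\section{From nearly integral walk counts to an edge bound}\label{mix}

We write $\|\cdot\|$ for the Euclidean norm and its operator norm. For a real
symmetric matrix, the operator norm is the largest absolute value of an
eigenvalue, and is at most the largest absolute row sum. In particular
$\|T\|\le L$.

We first show that if an integer polynomial in $T$ is moderately small, then
integrality makes it very small.

\begin{lemma}\label{improve}
If $\phi\in\Z[t]$ and $\|T\phi(T)\|\le1/(2L)$, then
$\|T^3\phi(T)\|\ll_\phi q^{-1/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{integer}, every entry of $K=q^2T^3\phi(T)$ is within
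$O_\phi(q^{-1/2})$ of an integer. Fix a vertex $v$, with basis vector $e_v$. By
the same lemma,
\[
\sigma:=q^{-2}\sum_wK(v,w)^2=q^2\bigl(T^6\phi(T)^2\bigr)(v,v)
\]
is also within $O_\phi(q^{-1/2})$ of an integer. On the other hand,
\[
0\le\sigma=q^2\|T\phi(T)\,T^2e_v\|^2\le\frac{q^2\,T^4(v,v)}{4L^2}\le\frac14 .
\]
So the integer nearest to $\sigma$ is $0$, and $\sigma\ll_\phi q^{-1/2}$.

Every real $z$ satisfies $|z|\le2z^2+\operatorname{dist}(z,\Z)$: the first term
suffices if $|z|\ge1/2$, and the second if $|z|\le1/2$. Therefore
\[
q^{-2}\sum_w|K(v,w)|\le2\sigma+O_\phi(q^{-1/2})\ll_\phi q^{-1/2}.
\]
This bounds every absolute row sum of $T^3\phi(T)$.
\end{proof}

\begin{lemma}\label{pigeon}
There is a nonzero $\phi\in\Z[t]$, with degree and coefficients $O(1)$, such
that $\|T\phi(T)\|\le1/(2L)$.
\end{lemma}

\begin{proof}
Call an eigenvalue $\lambda$ of $T$ \emph{large} if $|\lambda|>1/2$. By
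Lemma~\ref{integer}, $\operatorname{tr}T^4\le2L^2$, so there are at most
$m=32L^2$ large eigenvalues. Put $H=L^{3m}$, and let $n$ be the least positive
integer with $2^n>4nHL$. These numbers depend only on $d$.

Consider the $H^n=L^{3mn}$ polynomials
\[
h(t)=\sum_{i=n}^{2n-1}c_it^i,\qquad c_i\in\{0,\dots,H-1\}.
\]
At each large eigenvalue, $|\lambda h(\lambda)|\le nHL^{2n}$. This range of
values is covered by $4nHL^{2n+1}<L^{3n}$ intervals of length $1/(2L)$. By the
pigeonhole principle, there are two different polynomials $h$ for which
$\lambda h(\lambda)$ falls in the same interval at every large eigenvalue. Let
$\phi$ be their difference. Then $|\lambda\phi(\lambda)|\le1/(2L)$ at the large
eigenvalues. At all the others,
$|\lambda\phi(\lambda)|\le nH2^{-n}<1/(2L)$.
\end{proof}

\begin{proposition}\label{edges}
If $X$ is a set of left vertices of $\Gamma$ and $Y$ is a set of right
vertices, then the number $e(X,Y)$ of edges between them satisfies
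\[
e(X,Y)\ll\frac{|X||Y|}{q}+q^{5/6}\sqrt{|X||Y|}.
\]
\end{proposition}

\begin{proof}
Since $e(X,Y)\le|X||Y|$, we may assume that $q$ is large in terms of $d$. Take
$\phi$ from Lemma~\ref{pigeon} and write $\phi=t^s\psi$, where
$\psi=\sum_i\psi_it^i\in\Z[t]$ has $\psi_0\ne0$. Both $\phi$ and $\psi$ belong
to a finite set that depends only on $d$, so constants depending on them are
$O(1)$. In particular, $\psi(\lambda)=O(1)$ for every eigenvalue $\lambda$ of
$T$.

By Lemma~\ref{improve}, every eigenvalue satisfies
\[
|\lambda\psi(\lambda)|^{s+3}
=|\lambda^3\phi(\lambda)|\,|\psi(\lambda)|^{s+2}\ll q^{-1/2}.
\]
As $q$ is large, it follows that $\|T\psi(T)\|\le1/(2L)$. We may therefore
apply Lemma~\ref{improve} again, this time to $\psi$, and obtain
\[
|\lambda\psi(\lambda)|^3=|\lambda^3\psi(\lambda)|\,|\psi(\lambda)|^2\ll q^{-1/2}.
\]
Thus $\|T\psi(T)\|\ll q^{-1/6}$.

Now apply $\langle 1_X,\,\cdot\;1_Y\rangle$ to the identity
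\[
\psi_0T=T\psi(T)-\psi_1T^2-\sum_{j\ge3}\psi_{j-1}T^j .
\]
The left side gives $\psi_0\,e(X,Y)/q$, where $|\psi_0|\ge1$. On the right,
$T\psi(T)$ contributes $O(q^{-1/6}\sqrt{|X||Y|})$. The $T^2$ term contributes
zero, because $X$ and $Y$ lie on opposite sides of $\Gamma$. Each of the $O(1)$
remaining terms contributes $O(|X||Y|/q^2)$, by Lemma~\ref{integer}.
Multiplying by $q$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $N=|A||B|\ge Cq$, and let $S$ be the set of good points in $A\times B$.
Only $O(q)$ points are not good, so $|S|\ge N/2$ if $C$ is large enough. Let
$E$ be the number of pairs $(u,u')\in S^2$ with $P(u)=P(u')$.

The pairs with $\rho(u)\ne\rho(u')$ correspond exactly to the edges of $\Gamma$
between $X=A\times A$ and $Y=B\times B$. By Proposition~\ref{edges}, there are
$O(N^2/q+q^{5/6}N)$ of them.

To count the pairs with $\rho(u)=\rho(u')$, fix $u$. Then $u'$ is a common zero
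of the polynomials
\[
P-P(u)\qquad\text{and}\qquad
P_{xy}-\rho(u)P_xP_y=P_xP_y\cdot\bigl(\rho-\rho(u)\bigr).
\]
Their Jacobian determinant at $u'$ is $-(P_xP_yJ)(u')\ne0$. By (B) there are at
most $2d^2$ choices of $u'$, so there are $O(N)$ such pairs.

Hence $E\ll N^2/q+q^{5/6}N$. By the Cauchy--Schwarz inequality,
\[
|P(A,B)|\ \ge\ \frac{|S|^2}{E}\ \gg\ \min\bigl\{q,\ Nq^{-5/6}\bigr\}.
\]
This proves Theorem~\ref{main}, and with it Tao's theorem. \qed

\end{document}
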